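\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle U\rangle_{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{How complicated is the competition\\
between local and nonlocal diffusion strategies?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}\small
Abstract: {\sf We consider three populations that compete for one
stationary resource and differ only in the way they move. One is driven
by the Laplacian and the other two by fractional Laplacians of different
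orders. We prove that this competition can produce any finite-dimensional
dynamics. Fix the orders, the dispersal rates and a flow on a compact
manifold. Then, in every sufficiently large habitat, a suitable resource
makes the system reproduce that flow on an attracting invariant manifold,
up to a change of time unit and an arbitrarily small error.

This contrasts with the case of three local dispersers, in which the
slowest one always prevails, and three is the least number of
populations for which the result can hold. We also show that a strategy
which invades each of its rivals, and is invaded by neither, can be
driven to extinction by the two together.}
\end{minipage}
\end{center}
\bigskip

MSC2020 Classification Numbers: 35Q92, 35R11, 37L25, 92D25.

\begin{flushright}{\footnotesize
{\it ``Two's company, three's a crowd.''}

English proverb}
\end{flushright}

\section{Introduction}

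This paper is about the long-time outcome of the competition between
populations that use local and nonlocal dispersal strategies.

Some animals explore their surroundings by many short steps, while others
appear to mix short steps with occasional long flights (see
e.g.~\cite{Vis}). To find out which behavior is favored, one usually lets
populations that are identical in every other respect compete for the
same resource. The hope is to obtain a ranking of the strategies,
possibly depending on the environment, from which the fate of the
community can be read off.
\medskip

In mathematical terms, the habitat is a bounded connected open set
$\Omega\subset\R^n$, $n\ge1$, with Lipschitz boundary. The resource is a
function $\sigma:\Omega\to\R$, which does not depend on time and is
negative in the hostile regions. The densities solve
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\partial_tu_j=-d_j(-\Delta)^{s_j}u_j+\big(\sigma-\sum_iu_i\big)u_j
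&\text{in }\Omega,\\[2pt]
u_j=0&\text{in }\R^n\setminus\Omega,
\end{array}\right.
\end{equation}
with $d_j>0$ and $s_j\in(0,1]$. The exponent $s_j=1$ corresponds to
Brownian motion and $s_j<1$ to L\'evy flights.

For local dispersers with no-flux conditions, much supports the idea of a
ranking. Hastings~\cite{Ha} showed that the slower population invades the
faster one. Dockery, Hutson, Mischaikow and Pernarowski~\cite{DHMP} proved
that it excludes it, and conjectured that the slowest one prevails among
any number of competitors. Qi and Wang~\cite{QW} have just proved this
conjecture for three populations; see~\cite{CL,YL} for partial results on
larger communities.

The comparison of local and nonlocal strategies has focused on one or two
populations. Kao, Lou and Shen~\cite{KLS} studied it for convolution
operators, and Bai and Li~\cite{BL} classified the global dynamics of two
such populations, extending the work of He and Ni~\cite{HN}. Massaccesi
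and Valdinoci~\cite{MV} introduced~\eqref{sys} with one local and one
fractional population, and found resources for which the latter invades.
Further comparisons between exponents are in~\cite{CDV,PV}. The global
dynamics of general systems of this type was left open in~\cite{MV}.
\medskip

We show that, once a second nonlocal strategy is added to the model
of~\cite{MV}, the global dynamics can be essentially anything. From now on
we fix, arbitrarily,
\begin{equation}\label{exp}
0<s_1<s_2<s_3=1\qquad\text{and}\qquad d_1,d_2,d_3>0 .
\end{equation}
We write $C_0(\Omega)$ for the continuous functions on $\overline\Omega$
that vanish on $\partial\Omega$.

\begin{theorem}\label{MAIN}
Let $X$ be a $C^1$ vector field on a smooth compact manifold $M$ without
boundary, and let $\eta>0$. There exists $R_0$ such that, for every
habitat $\Omega$ containing a ball of radius $R_0$, there are a resource
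$\sigma\in C^\infty(\overline\Omega)$, a number $\eps>0$, a vector field
$\tilde X$ with $\|\tilde X-X\|_{C^1}<\eta$ and a $C^1$ embedding
$\iota:M\to C_0(\Omega)^3$ with the following properties:
\begin{itemize}
\item[\rm(i)] for every $\zeta\in M$, the three components of
$\iota(\zeta)$ are positive in $\Omega$;
\item[\rm(ii)] if $\zeta'=\tilde X(\zeta)$, then
$u(t):=\iota(\zeta(\eps t))$ solves~\eqref{sys};
\item[\rm(iii)] every solution of~\eqref{sys} that starts close enough to
$\iota(M)$ stays close to this set and converges to it exponentially fast.
\end{itemize}
\end{theorem}

In particular, the three populations can coexist in as many different
stable equilibria and stable cycles as we wish. They can also coexist
chaotically: by structural stability, every Anosov flow occurs on an
attractor of~\eqref{sys}, up to orbit equivalence. We stress that the
dimension of $M$ is unrestricted, while the number of populations, their
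strategies and their interaction are fixed. Only the scalar function
$\sigma$ is at our disposal.

Three populations are needed, since two cannot even have an attracting
cycle. Some assumption on the size of $\Omega$ is needed too. Both facts
are checked in Section~\ref{sec:comm}.
\medskip

Our second result concerns the invasibility analysis on which~\cite{MV},
like most of Adaptive Dynamics, is based. A strategy may pass every
pairwise test and still disappear.

\begin{theorem}\label{DUEL}
In every habitat containing a sufficiently large ball there is a smooth
resource for which each population alone has a positive equilibrium
$\tilde u_j$, and:
\begin{itemize}
\item[\rm(i)] the first population invades each of the others, that is,
the operator $-d_1(-\Delta)^{s_1}+\sigma-\tilde u_j$ has a positive
eigenvalue for $j=2,3$;
\item[\rm(ii)] the equilibrium $(\tilde u_1,0,0)$ is asymptotically stable;
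\item[\rm(iii)] there is also an asymptotically stable equilibrium
$(0,u_2^*,u_3^*)$ of~\eqref{sys}, with $u_2^*,u_3^*>0$ in $\Omega$.
\end{itemize}
\end{theorem}

Theorem~\ref{MAIN} belongs to a line of results that goes back to
Smale~\cite{Sm}, for competition models with many species and freely
chosen nonlinearities. It was continued for parabolic problems by
Pol\'a\v cik~\cite{Po} and Vakulenko~\cite{Va}, among others. From these
works we borrow the plan of realizing a vector field on an invariant
manifold and, from~\cite{Va}, that of passing through a neural network.

The mechanism used here comes from the different tails of the three
dispersal laws. The favorable region is an archipelago, whose islands are
grouped in distant clusters. On a suitable time scale, the Brownian
population does not leave its island. The population with exponent $s_2$
is well mixed inside each cluster, and the one with exponent $s_1$ is well
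mixed over the whole archipelago. The size of this last population is
therefore a scalar signal, which every cluster receives and modifies. We
prove that one signal is enough to encode any flow, and that competition
inside the clusters can perform the required feedback.
\medskip

Section~\ref{sec:tools} collects the tools. Section~\ref{sec:ode} proves
the analogue of Theorem~\ref{MAIN} for the ordinary differential equations
of an ideal archipelago. In Section~\ref{sec:res} we construct the
resource, and in Section~\ref{sec:proof} we return to~\eqref{sys} and prove
the two theorems. Section~\ref{sec:comm} discusses the assumptions.

\section{Dispersal operators and invariant manifolds}\label{sec:tools}

\subsection{Ground states and oscillating resources}

Let $D\subset\R^n$ be a bounded Lipschitz open set and let $s\in(0,1]$. The
operator $(-\Delta)^s$ in $D$ is defined by the form
$\E_s(u):=\int|\xi|^{2s}|\hat u|^2$ on the functions of $H^s(\R^n)$ that
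vanish outside $D$. For $s<1$,
\[
\E_s(u)=\frac{C_{n,s}}2\iint\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy .
\]
For $V\in L^\infty(D)$, the operator $(-\Delta)^s-V$ has compact
resolvent, and we call $\Lambda_s(V)$ its lowest eigenvalue. If $s<1$, or
if $D$ is connected, this eigenvalue is simple and has a bounded positive
eigenfunction, the \emph{ground state}. The associated semigroup preserves
positivity, is strongly continuous on $C_0(D)$ if $V$ is continuous, and
satisfies
\begin{equation}\label{dom}
\big|e^{-t((-\Delta)^s-V)}f\big|\le e^{t\sup V}\,p_t*|f|,
\end{equation}
where $p_t$ is the heat kernel of $(-\Delta)^s$ in $\R^n$.

For $f\in C_c^\infty(\R^n)$ and $\omega\to\infty$ we have, uniformly in
$\R^n$,
\begin{equation}\label{osc}
(-\Delta)^s(f\cos\omega x_1)=\omega^{2s}f\cos\omega x_1+O(\omega^{2s-1}).
\end{equation}
Indeed, $|t^s-1|\le|t-1|$ for $t\ge0$, so that
$\big||\xi\pm\omega e_1|^{2s}-\omega^{2s}\big|\le
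\omega^{2s-1}(1+|\xi|)^2$ for $\omega\ge1$, and one integrates against
$|\hat f|$.

The next lemma identifies the effective resource that a population
extracts from an oscillating one.

\begin{lemma}\label{corr}
Let $s<1$, $h_\nu\in L^\infty(D)$ and $\chi_\nu\in1+C^\infty_c(D)$. Suppose
that $\chi_\nu\to1$ uniformly and that
\[
q_\nu:=h_\nu-\frac{(-\Delta)^s\chi_\nu}{\chi_\nu}\longrightarrow q
\quad\text{weakly$*$ in }L^\infty(D).
\]
Then $\Lambda_s(h_\nu)\to\Lambda_s(q)$, and the $L^2$-normalized ground
states converge in $L^3(D)$.
\end{lemma}

\begin{proof}
Expanding the squares gives the ground state substitution formula (see
e.g.~\cite{FLS})
\[
\E_s(\chi_\nu f)-\int h_\nu\chi_\nu^2f^2=\E^\nu(f)-\int q_\nu\chi_\nu^2f^2 .
\]
Here $\E^\nu$ is obtained from $\E_s$ by multiplying the kernel by
$\chi_\nu(x)\chi_\nu(y)$, and so $\E^\nu=(1+o(1))\E_s$. Testing with the
ground state for $q$ gives $\limsup\Lambda_s(h_\nu)\le\Lambda_s(q)$.

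Write the normalized ground state for $h_\nu$ as $\chi_\nu f_\nu$. Since
$q_\nu$ is bounded, $f_\nu$ is bounded in $H^s$ and precompact in $L^2$. If
$f_\nu\to f$ in $L^2$, then $\int q_\nu\chi_\nu^2f_\nu^2\to\int qf^2$.
Lower semicontinuity and simplicity now give the convergence of the
eigenvalues, and that of the ground states in $L^2$.

Finally, $\E^\nu$ is a Dirichlet form on $L^2(D,\chi_\nu^2dx)$ that
satisfies the Nash inequality of $\E_s$ with a uniform constant. Hence its
semigroup at time $1$ is uniformly bounded from $L^2$ to $L^\infty$,
see~\cite{CKSt}. As $q_\nu+\Lambda_s(h_\nu)$ is bounded, $f_\nu$ is bounded
in $L^\infty$, and the convergence holds in $L^3$.
\end{proof}

\subsection{Systems that imitate a given flow}

We fix $M$, $X$ and $\eta$ as in Theorem~\ref{MAIN}. We also fix $\mu>0$
such that the flow of every vector field within $C^1$ distance $\eta$ of
$X$ has differential $O(e^{\mu|t|/2})$.

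A compact invariant $C^1$ manifold $\M$ of a flow in $\R^N$ is
\emph{normally attracting} if, for some $\mu_1>\mu_2\ge0$, the linearized
flow at time $t\ge0$ is $O(e^{-\mu_1t})$ on $\R^N/T\M$, and the one at time
$-t$ is $O(e^{\mu_2t})$ on $T\M$.

\begin{definition}
A smooth system $x'=G(x)$ \emph{imitates} $X$ if it has a normally
attracting manifold $\M$, and there is a smooth map $\pi$ from a
neighborhood of $\M$ to $M$, which restricts to a diffeomorphism of $\M$
onto $M$ and satisfies $\|\pi_*(G|_\M)-X\|_{C^1}<\eta$.
\end{definition}

We use two classical facts.
\begin{itemize}
\item[(P1)] Every vector field that is $C^1$-close to $G$ near $\M$ has a
normally attracting manifold that is $C^1$-close to $\M$, with uniform
constants \cite{Fe1,HPS}. Thus imitating $X$ is a $C^1$-open property.
\item[(P2)] Consider $x'=f(x,w,\delta)$, $\delta w'=g(x,w,\delta)$, with
$f,g$ smooth up to $\delta=0$. Let $W$ be smooth with $g(x,W(x),0)=0$, and
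let the eigenvalues of $D_wg(x,W(x),0)$ have negative real part. Then, over
compact sets and for small $\delta>0$, there is a locally invariant graph
that is $C^2$-close to that of $W$ and attracts at a rate of order
$1/\delta$, see~\cite{Fe2}. By (P1), if $x'=f(x,W(x),0)$ imitates $X$, so
does the full system for small $\delta$.
\end{itemize}

\section{Arbitrary dynamics in an ideal archipelago}\label{sec:ode}

A \emph{cluster} is a finite union of open balls, the \emph{islands}, with
disjoint closures. Let $D$ be the disjoint union of clusters
$D^1,\dots,D^m$. We take nonnegative, nonzero profiles: $\alpha$ on $D$,
$\beta_k$ on each cluster $D^k$, and $\gamma_B$ on each island $B$. They
are extended by zero to the rest of $D$. With
\[
U:=c\,\alpha+\sum_kb_k\beta_k+\sum_Ba_B\gamma_B,\qquad
\av\phi:=\frac{\int_D\phi^2U}{\int_D\phi^2},
\]
we consider the following system for the amplitudes $c$, $b_k$, $a_B$:
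\begin{equation}\label{modal}
\left\{\begin{aligned}
c'&=c\,(\rho_0-\av\alpha),\\
b_k'&=b_k(\rho_k-\av{\beta_k})+\sum_{l\ne k}t_{kl}
\frac{\int\beta_k\int\beta_l}{\int\beta_k^2}\,b_l,\\
a_B'&=a_B(\rho_B-\av{\gamma_B}).
\end{aligned}\right.
\end{equation}
The growth rates $\rho_0,\rho_k,\rho_B$ are real numbers and
$t_{kl}=t_{lk}\ge0$. The coefficients of~\eqref{modal} depend continuously
on the profiles in $L^3$.

\begin{definition}
These data form an \emph{ideal archipelago} if $\alpha=1$, the other
profiles take finitely many values, and for each $k$ there is at most one
$l$ with $t_{kl}\ne0$.
\end{definition}

\begin{proposition}\label{ideal}
There is an ideal archipelago for which~\eqref{modal} imitates $X$, with
all the amplitudes positive on $\M$.
\end{proposition}

\subsection{Feedback arguments}

Let $S(r):=(r+\sqrt{r^2+4})/2$. This is the positive root of
$b(r-b)+1=0$, that is, the equilibrium of a logistic population with
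immigration.

\begin{lemma}\label{net}
There are numbers $\lambda_0,\dots,\lambda_K>0$ and finitely many triples
$(\kappa_k,\theta_k,\ell_k)$, with $\kappa_k\ne0$, $\theta_k\in\R$ and
$\ell_k\in(0,\infty)^{K+1}$, such that the system
\begin{equation}\label{neural}
y'=\sum_k\kappa_kS(\theta_k+\ell_k\cdot z^k),\qquad
(z_i^k)'=\lambda_i(y-z_i^k)\quad(0\le i\le K)
\end{equation}
imitates $X$.
\end{lemma}

\begin{proof}
\emph{Step 1: an invariant manifold.} Let $K:=2\dim M$. By a theorem of
Takens \cite[Theorem~3]{Ta}, for a generic smooth vector field $Y$ and a
generic smooth function $f$ on $M$, the map $J:=(f,Yf,\dots,Y^Kf)$ embeds
$M$ in $\R^{K+1}$. We choose such a pair with $\|Y-X\|_{C^1}<\eta$.

Take distinct $\lambda_1,\dots,\lambda_K>\mu$ and consider the linear
control system
\begin{equation}\label{control}
y'=v,\qquad z_i'=\lambda_i(y-z_i)\quad(1\le i\le K).
\end{equation}
In the variables $y$, $y-z_i$ it is diagonal, with distinct eigenvalues,
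and $v$ enters every equation. So it is controllable, and a linear change
of variables brings it to the form
\[
w_0'=w_1,\quad\dots,\quad w_{K-1}'=w_K,\quad w_K'=v+\ell(w),
\]
with $\ell$ linear. Choose a smooth $F_0$ with
$(F_0+\ell)\circ J=Y^{K+1}f$. With the feedback $v=F_0$, the manifold
$\M:=J(M)$ is invariant and carries the flow of $Y$.

\emph{Step 2: attraction.} We adapt the weighted Gramian feedback of linear
control theory (see e.g.~\cite{Sl}) to the normal bundle of $\M$. Let
$\zeta(t)$ be an orbit in $\M$ and let $\Pi(t)$ be the linearized flow
along it, acting on $\R^{K+1}/T\M$. Let $e$ be the vector that multiplies
$v$ in~\eqref{control}, and let $e_t$ be the image under $\Pi(t)^{-1}$ of
the class of $e$ at $\zeta(t)$. If we add a control $v(t)e$ to the
linearized equation and write the class of the solution as $\Pi(t)\nu(t)$,
then $\nu'=ve_t$.

This linearized equation differs from~\eqref{control} only by a multiple of
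$e$, which can be absorbed in the control. Hence it is controllable on
every time interval, and no nonzero covector annihilates $e_t$ on an
interval. Consequently
\[
W_t:=\int_t^{t+1}e^{-2\mu(\tau-t)}\,e_\tau\otimes e_\tau\,d\tau
\]
is positive definite. It satisfies $W_t'\ge2\mu W_t-e_t\otimes e_t$. Put
$p:=W_t^{-1}\nu$ and choose $v:=-p\cdot e_t$. Then
\begin{equation}\label{gram}
(\nu\cdot W_t^{-1}\nu)'=-2(p\cdot e_t)^2-p\cdot W_t'p
\le-2\mu\,\nu\cdot W_t^{-1}\nu .
\end{equation}
The tensor $\Pi(t)W_t\Pi(t)^*$ depends only on the point $\zeta(t)$, and it
does so smoothly. Therefore $\nu\cdot W_t^{-1}\nu$ is the squared length of
$\Pi(t)\nu$ in a fixed metric on the normal bundle. For the same reason,
$v$ is the value on $\Pi(t)\nu$ of a smooth field of covectors along $\M$
that annihilates $T\M$. Such a field is the differential along $\M$ of a
smooth function $F_1$ vanishing on $\M$. By~\eqref{gram}, the feedback
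$v=F:=F_0+F_1$ contracts the normal bundle at rate $\mu$, and it does not
change the flow on $\M$. So~\eqref{control} with $v=F(y,z_1,\dots,z_K)$
imitates $X$.

\emph{Step 3: the form of the feedback.} We add the equation
$z_0'=\lambda_0(y-z_0)$ and replace the feedback by $F(z)$, where
$z=(z_0,\dots,z_K)$. By (P2), the new system imitates $X$ if
$\lambda_0>\mu$ is large.

The functions $S(\theta+\ell\cdot z)$, with $\theta\in\R$ and
$\ell\in(0,\infty)^{K+1}$, span a dense subspace of $C^1$ of any closed
ball. The argument is standard (see~\cite{Pi}). Differentiating in $\ell$
and letting $\ell\to0$ shows that the closed span contains every monomial
of degree $j$ multiplied by $S^{(j)}(\theta)$, and $S^{(j)}\not\equiv0$ for
all $j$. By (P1) we may thus take
$F(z)=\sum_k\kappa_kS(\theta_k+\ell_k\cdot z)$.

The system so obtained is the restriction of~\eqref{neural} to the
invariant subspace where all the $z^k$ agree. The differences
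$z_i^k-z_i^l$ decay at the rate $\lambda_i>\mu$. Hence the manifold is
normally attracting for~\eqref{neural} as well.
\end{proof}

\subsection{Design of the clusters}

The number of clusters will be twice the number of terms in~\eqref{neural}.
Half of them are of the following kind. A \emph{reservoir} is a single
island, divided into three cells of the same volume $V$, on which
$(\beta,\gamma)$ equals $(3,0)$, $(2,2)$ and $(0,3)$. If $b^\circ,a^\circ$
are its amplitudes, then
\begin{equation}\label{res}
\begin{gathered}
\av\beta=c+\frac{35b^\circ+8a^\circ}{13},\qquad
\av\gamma=c+\frac{8b^\circ+35a^\circ}{13},\\
\int_{\rm reservoir}U=V(3c+5b^\circ+5a^\circ).
\end{gathered}
\end{equation}
If $c$ increases by one unit, the equilibrium values of $b^\circ$ and
$a^\circ$ decrease by $13/43$. The total population then changes by
$V(3-130/43)=-V/43$. So a reservoir becomes \emph{less} crowded when the
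first population grows. We use this effect to cancel the self-limitation
of that population.

\begin{proof}[Proof of Proposition~\ref{ideal}]
We use small parameters $\delta$, $r$ and a large parameter $Z$. To each
triple $(\kappa,\theta,\ell)$ of Lemma~\ref{net} we associate a
\emph{working cluster}, omitting the index $k$. It has islands
$B_0,\dots,B_K,B_*$ and amplitudes $b,a_0,\dots,a_K,a_*$. Each island
consists of two cells, as follows:
\[
\begin{array}{c|c|l}
\text{island}&\text{volume of the cell}&\text{value of }(\beta,\gamma)\\
\hline
B_i&r&(0,1)\\
B_i&r^2&(1,(K+1)\ell_i\delta^{-2})\\
B_*&r^3&(1,1)\\
B_*&|\kappa|\delta^2r^{-4}&(r^4,0)\text{ if }\kappa<0,\quad
(0,r^4)\text{ if }\kappa>0.
\end{array}
\]
For fixed $\delta$, direct computation gives
\begin{equation}\label{work}
\begin{gathered}
\av{\gamma_i}\simeq c+a_i,\qquad
\av\beta\simeq c+b+\delta^{-2}\sum_i\ell_ia_i,\qquad
\av{\gamma_*}\simeq c+b+a_*,\\
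\int_{\rm cluster}(U-c)\simeq\delta^2(\kappa^-b+\kappa^+a_*).
\end{gathered}
\end{equation}
Here $\kappa^\pm:=\max\{\pm\kappa,0\}$, and $\simeq$ means equality up to a
linear form in $b,a_i,a_*$ with coefficients $O(r)$. These errors do not
involve $c$.

We pair the working cluster with a reservoir, for which $V$ is $43$ times
the volume of the working cluster. We choose the coupling $t_{kl}$ of the
pair so that the immigration term in the equation for $b$ is
$\delta^{-2}b^\circ/Z$. The immigration term in the equation for $b^\circ$
is then $Cb/Z$, with $C$ independent of $Z$. All other couplings are zero.

We change variables by
\begin{gather*}
c=|D|+\delta y,\qquad a_i=\lambda_i-\delta z_i,\qquad
b=\hat b/\delta,\qquad a_*=\hat a/\delta,\\
b^\circ=Z+p,\qquad a^\circ=Z+q .
\end{gather*}
Let $\Theta$ be larger than all the values of
$S(\theta_k+\ell_k\cdot z^k)$ near the manifold of Lemma~\ref{net}. The
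growth rates of $a_i$, of $b$, of $a_*$, and of both $b^\circ$ and
$a^\circ$, are taken to be $|D|$ plus, respectively,
\[
\lambda_i,\qquad \frac\theta\delta+\delta^{-2}\sum_i\ell_i\lambda_i,
\qquad\frac\Theta\delta,\qquad\frac{43Z}{13}.
\]
We choose $\rho_0$ so that the equation for $c$ becomes
\[
y'=\Big(1+\frac{\delta y}{|D|}\Big)\sum_{\rm pairs}
\Big[\Theta\kappa^+-\frac1\delta\int_{\rm cluster}(U-c)
-\frac V\delta\Big(\frac{130}{43}\,\delta y+5p+5q\Big)\Big].
\]
The coefficient $130/43=3+1/43$ accounts for the volumes of the reservoir
and of the working cluster.

Let first $Z\to\infty$. By~\eqref{res},
\[
Z^{-1}p'=-\Big(1+\frac pZ\Big)\Big(\delta y+\frac{35p+8q}{13}\Big)
+\frac{Cb}{Z^2},
\]
and $q$ solves the symmetric equation, without the last term. Thus $(p,q)$
are fast variables, with the linearly stable equilibrium
$p=q=-13\delta y/43$. There the last term in the equation for $y$ vanishes.
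Also, the immigration into the working cluster tends to $\delta^{-2}$.

Next let $r\to0$ in the reduced system. Then $|D|\to\infty$ and,
by~\eqref{work}, the system converges in $C^1_{\rm loc}$ to
\begin{equation}\label{deltasys}
\begin{aligned}
y'&=\sum_{\rm pairs}\big(\Theta\kappa^+-\kappa^-\hat b-\kappa^+\hat a\big),
& z_i'&=(\lambda_i-\delta z_i)(y-z_i),\\
\delta\hat b'&=\hat b\,(\theta+\ell\cdot z-\hat b-\delta^2y)+1,
&\delta\hat a'&=\hat a\,(\Theta-\hat a-\hat b-\delta^2y).
\end{aligned}
\end{equation}

Finally let $\delta\to0$. The fast variables have the equilibrium
$\hat b=S(\theta+\ell\cdot z)$, $\hat a=\Theta-\hat b>0$. The Jacobian
there is triangular with negative diagonal, and the reduced system is
exactly~\eqref{neural}.

We now go through these limits backwards. By (P2), \eqref{deltasys}
imitates $X$ for some small $\delta$. We then fix $r$ small, using (P1),
and $Z$ large, using (P2). The change of variables shows that all the
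amplitudes are positive on the resulting manifold.
\end{proof}

\section{Construction of the resource}\label{sec:res}

\subsection{Homogenization arguments}

In an ideal archipelago the three populations have unrelated profiles.
We now show that a single resource can produce all of them, because
different strategies respond to different frequencies.

\begin{proposition}\label{cluster}
Let $D$ be a cluster. Let $\beta$ on $D$, and $\gamma_B$ on each island
$B$, be bounded, nonnegative and nonzero, and let $\eta'>0$. For all large
$L$ there is $h\in L^\infty(D)$ such that, with $\delta_j:=d_jL^{-2s_j}$,
the operators
\[
\delta_1(-\Delta)^{s_1}-h\ \text{ in }D,\qquad
\delta_2(-\Delta)^{s_2}-h\ \text{ in }D,\qquad
-\delta_3\Delta-h\ \text{ in each }B
\]
have lowest eigenvalue zero, and have ground states within $L^3$ distance
$\eta'$ of $1$, $\beta$ and $\gamma_B$, respectively.
\end{proposition}

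\begin{proof}
\emph{Step 1: a separate resource for each population.} Let
$A=(-\Delta)^s$ in $D$, with $s<1$, and let $\varphi$ be its ground state.
If $\psi$ lies between two positive multiples of $\varphi$, so does
$\phi:=(1+tA)^{-1}\psi$ for $t>0$. Hence $V:=(\psi-\phi)/(t\phi)$ is
bounded and $A\phi=V\phi$. So $\Lambda_s(V)=0$, with ground state $\phi$,
and in particular $V^+\not\equiv0$. Moreover $\phi\to\psi$ in $L^3$ as
$t\to0$.

For $s=s_2$ we take $\psi=\min\{\beta,C\varphi\}+\varphi/C$ with $C$ large.
For $s=s_1$ we take $\psi=\min\{1,C\varphi\}$. In the second case
$\phi\le1$ and $\phi\le C\varphi$, so that $V\ge0$.

The function $\theta\mapsto\Lambda_s(\theta^2V^+-V^-)$ is strictly
decreasing for $\theta>0$. We approximate $\sqrt{V^\pm}$, boundedly and
almost everywhere, by test functions, and use Lemma~\ref{corr} with
$\chi_\nu=1$. This gives $f_0,f_+,f_-\in C_c^\infty(D)$ and a small
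compact interval $I$ around $1$ with the following two properties. First,
the functions
\begin{equation}\label{signs}
\theta_1\mapsto\Lambda_{s_1}(\theta_1^2f_0^2),\qquad
\theta_2\mapsto\Lambda_{s_2}(\theta_2^2f_+^2-f_-^2)
\end{equation}
are positive at the left endpoint of $I$ and negative at the right one.
Second, for $\theta_1,\theta_2\in I$ the corresponding ground states,
suitably normalized, are within $\eta'/2$ of $1$ and $\beta$.

On each island $B$ we also fix a function $\Phi>0$ within $\eta'/2$ of
$\gamma_B$. We take it to be a nonnegative test function plus a small
multiple of the first Dirichlet eigenfunction, so that $\Delta\Phi/\Phi$ is
bounded.

\emph{Step 2: oscillations for the second population.} For frequencies
$\xi_\pm>0$ and $j=1,2$, let $r_{j,\pm}:=d_3\xi_\pm^{2-2s_j}/d_j$. Since
$s_2<1$, we can fix $\xi_\pm$ so that $r_{2,+}>1>r_{2,-}$. Define $c_\pm>0$
by $d_3\xi_\pm^2|r_{2,\pm}-1|c_\pm^2=2d_2$, and set
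\begin{gather*}
o_+:=\theta_2c_+f_+\cos(\xi_+Lx_1),\qquad o_-:=c_-f_-\cos(\xi_-Lx_1),\\
w:=\sum_\pm o_\pm,\qquad w_j:=\sum_\pm r_{j,\pm}o_\pm,\qquad
g:=\sum_\pm d_3\xi_\pm^2o_\pm .
\end{gather*}
Let $\Phi_L:=\Phi\,(1+L^{-s_2}w)$ and
$h_L:=-\delta_3\Delta\Phi_L/\Phi_L$. Since $\nabla\log\Phi$ is bounded on
the supports of $f_\pm$,
\[
h_L=\frac{L^{-s_2}g}{1+L^{-s_2}w}+O(L^{-1-s_2}).
\]
By~\eqref{osc}, the function $\chi_j:=1+L^{-s_2}w_j$ satisfies
$\delta_j(-\Delta)^{s_j}\chi_j=L^{-s_2}g+O(L^{-1-s_2})$. As $s_2<1$, we
obtain, uniformly in $D$,
\[
\frac{h_L}{\delta_j}-\frac{(-\Delta)^{s_j}\chi_j}{\chi_j}
=\frac{L^{2s_j-2s_2}}{d_j}\big(g\,(w_j-w)+o(1)\big).
\]
For $j=1$ this tends to zero uniformly. For $j=2$ it is bounded and, since
$\xi_+\ne\xi_-$, it converges weakly$*$ to $\theta_2^2f_+^2-f_-^2$. By
Lemma~\ref{corr}, as $L\to\infty$ the eigenvalues
\begin{equation}\label{mid}
\Lambda_{s_1}(h_L/\delta_1+\theta_1^2f_0^2)\qquad\text{and}\qquad
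\Lambda_{s_2}(h_L/\delta_2)
\end{equation}
converge to those in~\eqref{signs}, together with their ground states.

\emph{Step 3: oscillations for the first population.} Fix a large $L$. Let
\[
g_\omega:=\sqrt2\,\theta_1\delta_1f_0\cos\omega x_1,\qquad
\tilde\Phi:=\Phi_L\Big(1+\frac{\omega^{s_1-2}g_\omega}{\delta_3}\Big),
\qquad h:=-\frac{\delta_3\Delta\tilde\Phi}{\tilde\Phi}.
\]
As $\omega\to\infty$ we have $h=h_L+\omega^{s_1}g_\omega+o(1)$, because
$s_1<1$. With the new correctors
$\chi_j:=1+\omega^{s_1-2s_j}g_\omega/\delta_j$, formula~\eqref{osc} gives
\[
\frac h{\delta_j}-\frac{(-\Delta)^{s_j}\chi_j}{\chi_j}
=\frac{h_L}{\delta_j}
+\frac{\omega^{2s_1-2s_j}g_\omega^2}{\delta_j^2\chi_j}+o(1).
\]
The middle term converges weakly$*$ to $\theta_1^2f_0^2$ for $j=1$, and to
zero for $j=2$. Thus $\Lambda_{s_1}(h/\delta_1)$ and
$\Lambda_{s_2}(h/\delta_2)$ converge to the eigenvalues in~\eqref{mid},
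together with their ground states.

\emph{Step 4: conclusion.} Both limits are uniform in
$(\theta_1,\theta_2)\in I^2$, since Lemma~\ref{corr} applies along any
convergent sequence of parameters. Take $L$ large and then $\omega$ large.
The continuous function $\Lambda_{s_j}(h/\delta_j)$ has opposite signs on
the two sides of $I^2$ where $\theta_j$ is extremal. By the
Poincar\'e--Miranda theorem, the two eigenvalues vanish at a common point
of $I^2$. For the third population there is nothing to adjust. By the
definition of $h$, the positive function $\tilde\Phi$ is a ground state
with eigenvalue zero on each island, and it is uniformly close to $\Phi$.
\end{proof}

We also need to move these eigenvalues independently. This is possible
because the three strategies behave differently at the shore.

\begin{lemma}\label{tune}
In the setting of Proposition~\ref{cluster}, the map that sends a
potential to the list of the lowest eigenvalues of those operators has a
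smooth right inverse, defined near $0$, with values in $L^\infty(D)$ and
equal to $h$ at $0$.
\end{lemma}

\begin{proof}
The eigenvalues are simple, hence smooth functions of the potential. If
$\phi$ is the ground state, the derivative in the direction $f$ is
$-\int f\phi^2/\int\phi^2$. By the inverse function theorem, applied in the
span of the squares of the ground states, it suffices to show that these
squares are linearly independent.

Let $\varrho$ be the distance from $\partial D$. For $s<1$, the heat kernel
of $(-\Delta)^s$ in a bounded $C^{1,1}$ open set, at time $1$, is
comparable to $\varrho(x)^s\varrho(y)^s$, see \cite[Theorem~1.1]{CKS}. As
$h$ is bounded, the first two ground states are comparable to
$\varrho^{s_1}$ and $\varrho^{s_2}$. The others are $O(\varrho)$. Letting
$\varrho\to0$ in a linear relation among the squares shows that the first
coefficient vanishes, and then the second. The remaining ground states have
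disjoint supports.
\end{proof}

\subsection{Placing the clusters in the habitat}

We write~\eqref{sys} as $\partial_tu=-Hu+Q(u)$, where
\[
H:={\rm diag}(H_1,H_2,H_3),\qquad H_j:=d_j(-\Delta)^{s_j}-\sigma,\qquad
Q(u)_j:=-u_j\sum_iu_i .
\]

\begin{proposition}\label{place}
Consider an ideal archipelago with $N$ amplitudes. There is a system
$x'=G(x)$ of the form~\eqref{modal}, with coefficients as close as we wish
to those of the ideal one, for which the following holds.

For each large $R$ there are a bounded set $\Omega_R$ and numbers $\eps>0$
and $g\in(0,1]$, with $\eps/g\to0$. Every habitat
$\Omega\supset\overline{\Omega_R}$ carries a resource
$\sigma\in C^\infty(\overline\Omega)$ such that:
\begin{itemize}
\item[\rm(a)] $\sigma\le C$;
\item[\rm(b)] the range of the spectral projection $P$ of $H$ on
$(-\infty,g)$ has a basis $\psi_1,\dots,\psi_N$, whose Gram matrix has an
invertible limit and whose negative parts satisfy
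$\|\psi_i^-\|_{L^2}\to0$. Each $\psi_i$ has one nonzero component: the
first for $c$, the second for the $b_k$, the third for the $a_B$;
\item[\rm(c)] with $\Psi x:=\sum_ix_i\psi_i$, the coefficients of the
quadratic vector field
$\Psi^{-1}P\big(-\eps^{-1}H\Psi x+Q(\Psi x)\big)$ converge to those of $G$.
\end{itemize}
The limits are taken as $R\to\infty$, uniformly in $\Omega$, and $C$ does
not depend on $R$ or $\Omega$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{cluster} to all the clusters, with a small
$\eta'$ and the same $L$, and we dilate by $L$. On $LD^k$ we obtain a
potential $h_k$ for which the three populations, with their true rates
$d_j$, have lowest eigenvalue zero. We now call $\alpha_k$, $\beta_k$,
$\gamma_B$ the corresponding ground states, and we put
$\alpha:=\sum_k\alpha_k$.

For distinct points $p_1,\dots,p_m\in\R^n$ and $j=1,2$, let
\[
t^j_{kl}:=d_jC_{n,s_j}|p_k-p_l|^{-n-2s_j}.
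\]
We put the two points of each coupled pair at the distance for which
$L^nt^2_{kl}=t_{kl}$, and we make all other distances very large. Let $G$
be given by~\eqref{modal} on the dilated clusters, with the ground states
as profiles, the couplings $t^2_{kl}$ and the original growth rates. The
dilation leaves the averages unchanged and multiplies
$\int\beta_k\int\beta_l/\int\beta_k^2$ by $L^n$. So $G$ is as close as we
wish to the ideal system. These data are now fixed, and we set
\[
\Omega_R:=\bigcup_k(LD^k+Rp_k),\qquad\eps_j:=R^{-n-2s_j},\qquad
\eps:=\eps_2=o(\eps_1).
\]

We first work in $\Omega_R$ itself, identifying $L^2(\Omega_R)$ with
$\bigoplus_kL^2(LD^k)$. Define
\[
\omega_{kl}:=t^1_{kl}\int\alpha_k\int\alpha_l,\qquad
\mu_k:=\frac{\sum_{l\ne k}\omega_{kl}}{\int\alpha_k^2}.
\]
Given $\vartheta\in[-1,1]$, we use Lemma~\ref{tune} to change $h_k$ by
$O(\eps_1)$, so that the lowest eigenvalues on the isolated cluster become
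\[
\eps_1(\mu_k+\vartheta),\qquad-\eps\rho_k,\qquad-\eps\rho_B .
\]
The ground states change by $o(1)$, and the rest of the spectrum stays
above a positive constant. The operator $H_3$ is the direct sum of its
parts on the islands, so this already describes it.

For $j=1,2$, the operator $H_j$ is the direct sum of the cluster operators,
minus an integral operator. Between the clusters $k\ne l$, the kernel of
the latter is
\[
d_jC_{n,s_j}|x-y+R(p_k-p_l)|^{-n-2s_j}=\eps_j\,(t^j_{kl}+o(1)),
\]
so its norm is $O(\eps_j)$. Hence $H_j$ has $m$ eigenvalues of size
$O(\eps_j)$, and the others stay above a positive constant. If $\phi$ is
one of the $m$ modified ground states, then $\|H_j\phi\|_{L^2}=O(\eps_j)$.
Therefore $\phi$ differs by $O(\eps_j)$ from its projection onto the first
$m$ eigenfunctions. Replacing the ground states by these projections
changes the matrix elements of $H_j$ by $O(\eps_j^2)$.

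For $j=2$, it follows that the matrix elements of $-H_2/\eps$ converge to
$\rho_k\int\beta_k^2$ on the diagonal, and to
$t^2_{kl}\int\beta_k\int\beta_l$ off the diagonal. For $j=1$, the quadratic
form of $H_1/\eps_1$ converges, uniformly in $\vartheta$, to
\[
\vartheta\sum_kx_k^2\int\alpha_k^2+\sum_{k<l}\omega_{kl}(x_k-x_l)^2 .
\]
The lowest eigenvalue of this form, relative to the $L^2$ norm, is
$\vartheta$. It is simple, with eigenfunction $\alpha$. By the intermediate
value theorem, we can choose $\vartheta=o(1)$ so that the lowest eigenvalue
of $H_1$ is exactly $-\eps\rho_0$. The next one is then larger than $2g$,
where $g$ is a fixed small multiple of $\eps_1$.

In this way the range of $P$ has a basis converging in $L^2$ to the
functions $\alpha$, $\beta_k$, $\gamma_B$. This gives (b), and the
convergence of the linear terms in (c). Writing $\psi_i=e^{-H}e^H\psi_i$
and using~\eqref{dom}, we see that the basis is bounded in $L^\infty$. So
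it converges in $L^3$, and the quadratic terms in (c) converge too.

Finally, fix $R$ and $\Omega\supset\overline{\Omega_R}$, and extend the
potential by the constant $-T$ in $\Omega\setminus\Omega_R$. As
$T\to\infty$, the quadratic forms increase to those of the problem in
$\Omega_R$. By the compactness of the Sobolev embeddings, each eigenvalue
converges, and so does the projection $P$. The same is true if, for fixed
$T$, we mollify the potential (apply the min-max principle and dominated
convergence). Neither operation affects the bound (a). Taking $T$ large and
the mollification fine, depending on $R$ and $\Omega$, we preserve (b) and
(c).
\end{proof}

\section{From the archipelago to the full system}\label{sec:proof}

The following reduction is of center manifold type (compare
\cite[Chapter~6]{He}). We give the proof because we need uniformity in
$\Omega$ and nonnegative densities.

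\begin{lemma}\label{red}
In the setting of Proposition~\ref{place}, let $\M\subset[0,\infty)^N$ be a
normally attracting manifold of $G$. For large $R$ there are a $C^1$ map
$W:\R^N\to(I-P)C_0(\Omega)^3$ and a vector field $\tilde G$, with $W\to0$
in $C^1$ and $\tilde G\to G$ in $C^1$ near $\M$, such that the following
holds. Let $\tilde\M$ be the manifold of $\tilde G$ given by {\rm(P1)}, and
let $\mathcal I(x):=\eps(\Psi x+W(x))$. Then:
\begin{itemize}
\item[\rm(i)] if $x'=\tilde G(x)$ on $\tilde\M$, then
$\mathcal I(x(\eps t))$ solves~\eqref{sys};
\item[\rm(ii)] $\mathcal I(\tilde\M)$ is stable and exponentially
attracting, and it consists of nonnegative functions;
\item[\rm(iii)] if the amplitudes of the $j$th population are positive on
$\M$, then $u_j>0$ in $\Omega$ for all $u\in\mathcal I(\tilde\M)$. If they
vanish on $\M$, then $u_j=0$.
\end{itemize}
The same holds for the subsystems with fewer populations.
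\end{lemma}

\begin{proof}
We give $C_0(\Omega)^3$ the norm
$\|\cdot\|:=\|\cdot\|_{L^2}+\|\cdot\|_{L^\infty}$. All constants below are
independent of $R$ and $\Omega$. By (a) and~\eqref{dom}, $e^{-H}$ is
bounded from $L^2$ to $L^\infty$, and $e^{-tH}$ is bounded in $L^\infty$
for $t\le1$. Hence $\Psi$, $\Psi^{-1}P$ and the quadratic map $Q$ are
bounded. The spectral bound in $L^2$ then gives
\begin{equation}\label{gap}
\|e^{-\tau H/\eps}(I-P)\|\le Ce^{-\Gamma\tau}\quad\text{for }\tau\ge0,
\qquad\Gamma:=g/\eps\to\infty .
\end{equation}

\emph{Step 1: the invariant graph.} Put $\tau=\eps t$ and
$u=\eps(\Psi x+w)$, with $Pw=0$. Then~\eqref{sys} becomes
\[
x'=f(x,w),\qquad w'=-\eps^{-1}Hw+k(x,w),
\]
where
\[
f:=\Psi^{-1}P\big(-\eps^{-1}H\Psi x+Q(\Psi x+w)\big),\qquad
k:=(I-P)Q(\Psi x+w).
\]
We multiply $f$ and $k$ by a cutoff in $x$ that equals $1$ near $\M$. By
(c), they are then bounded in $C^2$ for $\|w\|\le1$. Given $W$ in the unit
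ball of $C^{1,1}$, solve $x'=f(x,W(x))$ with $x(0)=x_0$, and set
\[
\mathcal TW(x_0):=\int_{-\infty}^0e^{\tau H/\eps}\,
k\big(x(\tau),W(x(\tau))\big)\,d\tau .
\]
By Gronwall's inequality, the differential of $x_0\mapsto x(\tau)$ and its
Lipschitz constant are at most $Ce^{C|\tau|}$. The same bound holds for the
Lipschitz constant of $x(\tau)$ with respect to $W$ in the supremum norm.
So, by~\eqref{gap}, $\|\mathcal TW\|_{C^{1,1}}\le C/\Gamma$ for large
$\Gamma$, and $\mathcal T$ is a contraction in the supremum norm. The graph
of its fixed point $W$ is invariant. By (c), the field
$\tilde G(x):=f(x,W(x))$ tends to $G$ in $C^1$ near $\M$. This proves (i).

\emph{Step 2: attraction.} By the invariance of the graph, along any
solution with $\|w\|\le1$ the difference $z:=w-W(x)$ is a mild solution of
\[
z'=-\eps^{-1}Hz+k(x,w)-k(x,W(x))-DW(x)\big(f(x,w)-f(x,W(x))\big).
\]
The terms after the first one are $O(\|z\|)$. Therefore
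$\|z(\tau)\|\le Ce^{-\Gamma\tau/2}\|z(0)\|$, and
$x'=\tilde G(x)+O(\|z\|)$. By (P1), there are a fixed time $T$ and a fixed
neighborhood of $\M$ in which the time-$T$ map of $\tilde G$ at least
halves the distance from $\tilde\M$. The distances $r_i$ of $x(iT)$ from
$\tilde\M$ thus satisfy
\[
r_{i+1}\le\frac{r_i}2+Ce^{-\Gamma iT/2}\|z(0)\| .
\]
It follows that, for a fixed $c_0>0$, every solution that starts within
$c_0\eps$ of $\mathcal I(\tilde\M)$ remains where these estimates hold and
the cutoff equals $1$. Its distance from $\mathcal I(\tilde\M)$ is bounded
by the initial distance times an exponentially decaying factor.

\emph{Step 3: sign.} By (c), $H$ is $O(\eps)$ on the range of $P$. Hence,
uniformly in $\Omega$,
\[
\psi_i=e^{-H}\psi_i+O(\eps)\ge-C\|\psi_i^-\|_{L^2}-C\eps .
\]
Since $\M\subset[0,\infty)^N$, it follows that
$\|\mathcal I(x)^-\|=o(\eps)$ for $x\in\tilde\M$. So the solutions with the
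nonnegative initial data $\mathcal I(x)^+$ converge to
$\mathcal I(\tilde\M)$, uniformly in $x\in\tilde\M$. They remain
nonnegative by the maximum principle.

Let $F_\tau(x)\in\tilde\M$ be obtained from the $x$-coordinate of this
solution at time $\tau$, by projecting along the fibers of a fixed tubular
neighborhood of $\M$. The map $F_0$ is close to the identity. So every
$F_\tau$ is homotopic to the identity, has degree $1$ modulo $2$ on each
component, and is onto. Letting $\tau\to\infty$, we find that each point of
$\mathcal I(\tilde\M)$ is a limit of nonnegative functions. This proves
(ii).

If the amplitudes of the $j$th population vanish on $\M$, we may replace
the $j$th component of the initial data by zero, and the same argument
gives $u_j=0$. If they are positive, then $u_j\not\equiv0$ on
$\mathcal I(\tilde\M)$. This set consists of entire orbits, so $u_j>0$ by
the strong maximum principle.
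\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
We apply Proposition~\ref{place} to the ideal archipelago of
Proposition~\ref{ideal}. By (P1), we can take $G$ so that it imitates $X$,
with $\M\subset(0,\infty)^N$. We fix $R$ so large that Lemma~\ref{red}
applies, $\pi$ is a diffeomorphism from $\tilde\M$ onto $M$, and
$\tilde X:=\pi_*(\tilde G|_{\tilde\M})$ is within $\eta$ of $X$. Let $R_0$
be the radius of a ball containing $\overline{\Omega_R}$. After a
translation, every habitat in the statement contains
$\overline{\Omega_R}$. The embedding
$\iota:=\mathcal I\circ(\pi|_{\tilde\M})^{-1}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DUEL}]
Consider the ideal archipelago made of one reservoir. Let $\rho_0=1$, and
let the other two growth rates equal $\rho\in(129/130,1)$. By~\eqref{res},
the system is
\begin{gather*}
c'=c\Big(1-c-\frac53(a+b)\Big),\\
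b'=b\Big(\rho-c-\frac{35b+8a}{13}\Big),\qquad
a'=a\Big(\rho-c-\frac{8b+35a}{13}\Big).
\end{gather*}
The equilibrium $(1,0,0)$ is linearly stable, because $\rho<1$. So is
$(0,13\rho/43,13\rho/43)$, where the growth rate of $c$ is
$1-130\rho/129<0$. The second or third population alone has the stable
equilibrium $13\rho/35$, where the growth rate of $c$ is $1-13\rho/21>0$.

These properties persist for the nearby system $G$ of
Proposition~\ref{place}, which still leaves the coordinate planes
invariant. Lemma~\ref{red}, applied to the two stable points, gives (ii)
and (iii). Applied to the single equations, it gives $\tilde u_2$ and
$\tilde u_3$. By (c), the Rayleigh quotient of $-H_1-\tilde u_j$ at the
ground state of $H_1$, divided by $\eps$, converges to the growth rate of
$c$ at the corresponding equilibrium of $G$. This rate is positive, and (i)
follows.
\end{proof}

\section{Further comments on the assumptions}\label{sec:comm}

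Theorem~\ref{MAIN} fails for two populations, whatever their strategies.
This is a classical feature of monotone systems (see~\cite{Smi}), and the
argument is short. The flow preserves the order in which the first density
is larger and the second is smaller. Let $p$ be an attracting nonnegative
solution of period $T$, and let $q$ be the supremum, in this order, of
$p(t)$ for $|t|\le\delta$. If $\delta$ is small, the solution starting at
$q$ converges to some $p(\theta)$ along a sequence of multiples of $T$.
Hence $p(t+\tau)$ lies below $p(\theta+\tau)$ for $|t|\le\delta$ and
$\tau\ge0$. The two have the same average over a period, so they coincide,
and $p$ is constant.

The theorem also fails in small habitats. If $\|u\|_{L^2}=1$, then
$\E_{s_1}(u)\le\E_{s_2}(u)^{s_1/s_2}$ by Jensen's inequality. When $\Omega$
lies in a small ball, $\E_{s_2}(u)$ is large, and so
$d_1\E_{s_1}(u)<d_2\E_{s_2}(u)$. The first two populations then cannot both
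have lowest eigenvalue zero for the same potential, and no resource admits
a coexistence equilibrium. On the other hand, scaling shows that both
theorems hold in any prescribed habitat, with the rates $d_jR^{-2s_j}$ and
$R$ large.

The resources built here change sign and oscillate on several scales, and
the dynamics takes place at low densities and over long times. We do not
know whether Theorem~\ref{MAIN} holds for nonnegative resources, or for two
local populations and a single nonlocal one. Our method does not address
the conjecture of~\cite{DHMP} for four or more local dispersers, since it
relies on populations whose dispersal forms are not ordered.

\end{document}
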